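\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\gp}[3]{(#2\cdot#3)_{#1}}
\newcommand{\nc}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Random normal subgroups and the logarithmic moment]{Random normal subgroups, WPD actions, and the logarithmic moment}
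\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the normal closure of the $n$th position of a random walk on the Cremona group and, more generally, on a group acting on a hyperbolic space with a WPD element. Maher and Tiozzo described it for bounded, reversible measures. We remove reversibility and replace boundedness by a finite logarithmic moment. For primitive measures, the normal closures are almost surely eventually free, have at least linear injectivity radius, and are distinct for distinct positions. The last property fails under every weaker moment condition. Given a finite first moment, we determine the injectivity radius exactly. This answers the three questions asked by Maher and Tiozzo.
\end{abstract}

\maketitle

\section{Introduction}

Cantat and Lamy \cite{CL} proved that the Cremona group $\Bir\mathbb{P}^2(\mathbb{C})$ is not simple, and Maher and Tiozzo \cite{MT} showed that its proper normal subgroups can be found at random. Let $\mu$ be a probability measure with countable support, let $\Gamma_\mu$ be the semigroup generated by the support, and let
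\[ w_n := g_1g_2\cdots g_n \]
be the product of independent increments with law $\mu$. For suitable $\mu$, they prove that the normal closure $\nc{w_n}$ is free, and has large injectivity radius, with probability tending to $1$.

Their argument requires $\mu$ to be \emph{bounded} (the increments have bounded degree) and \emph{reversible} ($\Gamma_\mu$ is a group). They ask whether reversibility can be dropped, whether a finite exponential moment can replace boundedness, and how fast the injectivity radius grows. We prove the following; the terminology is recalled below.

\begin{theorem}\label{T:cremona}
Let $\mu$ be a countable, non-elementary, primitive, WPD probability measure on $\Bir\mathbb{P}^2(\mathbb{C})$ such that
\[ \int \log(1+\log\deg f)\,d\mu(f)<\infty, \]
and let $N_n:=\nc{w_n}$. There is $\epsilon>0$ such that almost surely, for all large $n$:
\begin{enumerate}
\item $N_n$ is free, with a basis consisting of conjugates of $w_n$;
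\item every $f\in N_n\setminus\{1\}$ satisfies $\deg f\ge\lambda(f)\ge e^{\epsilon n}$;
\item $N_n\ne N_m$ for every $m<n$ with $w_m\ne w_n$.
\end{enumerate}
Suppose in addition that $\int\log\deg f\,d\mu(f)<\infty$, and let $\eta>0$. Then almost surely, for all large $n$, every $f\in N_n\setminus\{1\}$ which is not conjugate to $w_n^{\pm1}$ satisfies $\lambda(f)\ge\lambda(w_n)^{2-\eta}$. Moreover, almost surely
\[ \lim_{n\to\infty}\frac1n\log\min_{f\in N_n\setminus\{1\}}\deg f=\lim_{n\to\infty}\frac1n\log\deg w_n. \]
\end{theorem}

The first moment hypothesis in the statement, on $\log(1+\log\deg f)$, is optimal for (3); see Theorem \ref{T:sharp}.

\subsection{The dynamical degree}

Here $\lambda(f):=\lim_n(\deg f^n)^{1/n}$ is the \emph{dynamical degree} of $f$. The Cremona group acts by isometries on an infinite dimensional real hyperbolic space, and there is a basepoint $x$ with
\begin{equation}\label{E:degree}
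\cosh d(x,fx)=\deg f,\qquad \tau(f)=\log\lambda(f),
\end{equation}
where $\tau(f):=\lim_n d(x,f^nx)/n$ is the translation length. This action has WPD elements; see \cite{CL} and \cite[Sections 1 and 3]{MT}. We use no other feature of the action, and we now pass to the general setting.

\subsection{General setup}

Let $G$ act by isometries on a geodesic Gromov hyperbolic space $X$, not necessarily proper, with basepoint $x$. We write $\Stab_K(y,z)$ for the set of elements which move both $y$ and $z$ by at most $K$. A loxodromic element $h$ is \emph{WPD} if for every $K$ there is $M$ such that $\Stab_K(x,h^Mx)$ is finite. Its fixed points in $\partial X$ are denoted by $h^\pm$, and $E_G(h)$ is the stabilizer of $\{h^+,h^-\}$.

The measure $\mu$ is \emph{non-elementary} if $\Gamma_\mu$ contains two loxodromic elements which are \emph{independent}, i.e.\ have no common fixed point in $\partial X$. It is \emph{WPD} if $\Gamma_\mu$ contains a WPD element. For such a measure, let $E_\mu<G$ be the pointwise stabilizer of the limit set of the group $\langle\Gamma_\mu\rangle$. It is finite and normalized by $\Gamma_\mu$ (Lemma \ref{L:radical}), so conjugation gives a homomorphism
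\[ \varphi\colon\langle\Gamma_\mu\rangle\to\Aut E_\mu. \]
The order $k=k(\mu)$ of its image is the \emph{characteristic index} of \cite{MT}. We call $\mu$ \emph{primitive} if $k=1$, which is the case whenever $E_\mu$ is trivial.

\subsection{Normal closure}

Our main estimate holds without any moment or reversibility assumption. It says that a random normal closure has the expected structure unless one of the increments is exponentially large.

\begin{theorem}[Structure of the normal closure]\label{T:main}
Let $\mu$ be a countable, non-elementary, WPD probability measure on $G$. There are $\epsilon>0$, $B>0$ and $c<1$ such that for every $n$, with probability at least $1-Bc^n$, either $d(x,g_ix)>e^{\epsilon n}$ for some $i\le n$, or all of the following hold.
\begin{enumerate}
\item The element $w_n$ is loxodromic, and $E_G(w_n)=\langle w_n\rangle\ltimes E_\mu$.
\item For every $j\ge1$, the group $\nc{w_n^j}$ is free if and only if $\varphi(w_n)^j=1$. In that case it has a basis of conjugates of $w_n^j$, and its non-trivial elements have translation length at least $\epsilon n$.
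\item If $\nc{w_n}$ is free, then $\nc{w_n}\cap\{w_1,\dots,w_n\}\subseteq\{1,w_n\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:moments}
Let $\mu$ be as in Theorem \ref{T:main}.
\begin{enumerate}
\item[(a)] If $\int\log^+d(x,gx)\,d\mu<\infty$, then almost surely (1)--(3) hold for all large $n$.
\item[(b)] If $\int d(x,gx)^a\,d\mu<\infty$ for some $a>0$, then (1)--(3) hold with probability at least $1-Bc^n$, for some $B>0$ and $c<1$.
\item[(c)] Let $d_\mu$ be the period of the random walk $\varphi(w_n)$. If $\mu$ has finite logarithmic moment, as in (a), then
\[ \P(\nc{w_n}\text{ is free})=\frac{d_\mu}{k(\mu)}\,\mathbf 1_{\{d_\mu\mid n\}}+o(1). \]
The error decays exponentially under the hypothesis of (b).
\end{enumerate}
\end{corollary}

This answers the first two questions of \cite{MT}. It also shows that the limit $1/k(\mu)$ in \cite[Theorem 1.5]{MT} presupposes $d_\mu=1$.

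\subsection{The injectivity radius}

For a subgroup $N<G$, let $\inj(N)$ be the infimum of $d(z,fz)$ over $z\in X$ and $f\in N\setminus\{1\}$. If $\mu$ has finite first moment, its \emph{drift} is the almost sure limit $\ell>0$ of $d(x,w_nx)/n$. The next result answers the third question.

\begin{theorem}[Injectivity radius]\label{T:inj}
Let $\mu$ be countable, non-elementary and WPD, with $\int d(x,gx)\,d\mu<\infty$. Let $k=k(\mu)$, $N_n:=\nc{w_n^k}$ and $\eta>0$. Almost surely, for all large $n$, every $f\in N_n\setminus\{1\}$ is either conjugate to $w_n^{\pm k}$ or satisfies $\tau(f)\ge(2-\eta)\tau(w_n^k)$. Consequently, almost surely,
\[ \inj(N_n)=\inf_{z\in X}d(z,w_n^kz)\ \text{ for all large }n,\qquad \lim_{n\to\infty}\frac{\inj(N_n)}{n}=k\ell. \]
\end{theorem}

\subsection{Beyond the logarithmic moment}

Corollary \ref{C:moments}(a) is false under every weaker moment condition, even for symmetric measures of finite entropy. The reason is that one large increment can leave the normal closure unchanged.

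\begin{theorem}[Sharpness]\label{T:sharp}
Suppose that $G$ acts non-elementarily on $X$ with a WPD element, contains an involution, and has no non-trivial finite normal subgroup; for instance, let $G$ be the Cremona group. Let $\psi\colon[0,\infty)\to[0,\infty)$ be non-decreasing, with $\psi(t)=o(\log t)$. Then there is a countable, symmetric, non-elementary, primitive, WPD measure $\mu$ on $G$, with finite entropy and $\int\psi(d(x,gx))\,d\mu<\infty$, such that almost surely
\[ w_n\ne w_{n+1}\quad\text{and}\quad\nc{w_n}=\nc{w_{n+1}} \]
for infinitely many $n$.
\end{theorem}

On the other hand, freeness holds for arbitrary tails after passing to a fixed power.

\begin{theorem}[Fixed powers]\label{T:powers}
There is an absolute constant $j_0$ with the following property. For every countable, non-elementary, WPD measure $\mu$ there are $B>0$ and $c<1$ such that, with probability at least $1-Bc^n$, the group $\nc{w_n^j}$ is free for every $j\ge j_0$ divisible by $k(\mu)\cdot\#E_\mu$.
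\end{theorem}

\subsection{Matching estimates and earlier work}

The results of \cite{MT} extend work of Maher and Sisto \cite{MS} on acylindrical actions. They rest on the fact that distinct translates of the axis of $w_n$ overlap in a small fraction of its translation length. The same condition underlies the study of random quotients by Abbott, Berlyne, Mangioni, Ng and Rasmussen \cite{ABMNR}, and by Choi and Talbott \cite{CT}. For finitely supported measures generating $G$, and under the standing hypotheses of \cite{CT}, the asymptotic size of the injectivity radius can be read from \cite[Lemma 4.1]{CT}.

With heavy tails this condition can fail, since a single increment may make up almost all of the axis. We therefore measure overlaps by counting \emph{checkpoints} on the axis, placed at regular intervals of time. Between checkpoints there are linearly many independent choices from a Schottky set, an idea taken from \cite{BMSS,Gou}. Repeating these choices at a prescribed place has exponentially small probability. The logarithmic moment is needed only to bound the number of places.

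To pass from checkpoints to the normal closure we use projections satisfying axioms like those of Bestvina, Bromberg and Fujiwara \cite{BBF}. The argument is a version of the windmill method of Dahmani, Guirardel and Osin \cite{DGO} and of Clay, Mangahas and Margalit \cite{CMM}. We give it in full, because we need constants which do not depend on the distances between checkpoints. The construction behind Theorem \ref{T:sharp} is analogous to that of bicyclic units in group rings.

\subsection{Further questions}

We do not know whether, for a primitive measure with no moment condition at all, $\nc{w_n}$ itself is free with probability tending to $1$. Theorem \ref{T:sharp} does not exclude this, and Theorem \ref{T:powers} proves it only for a fixed power.

\section{Background material}

\subsection{Hyperbolic spaces}

We write $\gp{o}{y}{z}$ for the Gromov product. Fix $\delta\ge1$ such that geodesic triangles are $\delta$-thin and, for all points,
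\begin{gather}
\gp{o}{y}{z}\ge\min\{\gp{o}{y}{u},\gp{o}{u}{z}\}-\delta,\label{E:hyp}\\
\gp{o}{y}{z}\le d(o,[y,z])\le\gp{o}{y}{z}+\delta.\notag
\end{gather}
Constants implicit in $O(\cdot)$ are absolute. We use two standard facts (see \cite{CDP}). First, $\tau(g)\le\inf_zd(z,gz)\le\tau(g)+O(\delta)$. Second, an isometry which moves the endpoints of a geodesic by at most $D$ moves each of its points by at most $3D+O(\delta)$.

A finite or infinite sequence $(y_i)$ is a \emph{$K$-chain} if $\gp{y_i}{y_{i-1}}{y_{i+1}}\le K$ at each interior term, and $d(y_i,y_{i+1})>2K+3\delta$ whenever both terms are interior. The following local-to-global principle is well known.

\begin{lemma}\label{L:chain}
In a $K$-chain, $\gp{y_j}{y_i}{y_l}\le K+2\delta$ whenever $i<j<l$.
\end{lemma}

\begin{proof}
We may assume that the chain is $y_i,\dots,y_l$. We first show by induction that $\gp{y_j}{y_i}{y_{j+1}}\le K+\delta$. If this holds for some $j<l-1$, then $\gp{y_{j+1}}{y_i}{y_j}>K+2\delta$, and \eqref{E:hyp} gives the bound for $j+1$. This settles the case $j=l-1$. For $j<l-1$, the same argument from the other end gives $\gp{y_j}{y_{j+1}}{y_l}>K+2\delta$, and we apply \eqref{E:hyp} once more.
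\end{proof}

\subsection{WPD elements}

If $h$ is WPD, then $\langle h\rangle$ has finite index in $E_G(h)$ \cite[Proposition 6]{BF}. An element $g$ fixing $h^+$ moves the points $h^nx$, $n\ge0$, by a bounded amount. So the elements $h^{-n}gh^n$ take finitely many values, $g$ commutes with a power of $h$, and $g$ fixes $h^-$ as well. Thus $h^+$ and $h^-$ have the same stabilizer $E^+_G(h)$. Its torsion elements form a finite normal subgroup, and all its other elements are loxodromic.

\subsection{Random walks}

We shall use linear progress in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{Gou}}]\label{T:gouezel}
If $\mu$ is countable and non-elementary, there is $\kappa>0$ such that $\P(d(x,w_nx)\le\kappa n)\le e^{-\kappa n}$ for all $n$.
\end{theorem}

We also use an elementary bound. Suppose that $M$ events are adapted to a filtration, and that each has conditional probability at most $2^{-12}$ given the past. A union bound over subsets gives
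\begin{equation}\label{E:adapted}
\P(\text{at least $m$ of the events occur})\le2^{M-12m}.
\end{equation}

\section{Markers}\label{S:markers}

In Sections \ref{S:markers}--\ref{S:nonmatch}, $\mu$ is countable, non-elementary and WPD, and $E:=E_\mu$. Fix a WPD element $h\in\Gamma_\mu$. A loxodromic element which shares one fixed point with $h$ shares both, so there is a loxodromic $f\in\Gamma_\mu$ independent of $h$.

We construct segments which point in many directions and whose coarse stabilizers lie in $E$. The first step is to describe $E$ using only the semigroup.

\begin{lemma}\label{L:radical}
The group $E$ is finite and normalized by $\Gamma_\mu$. It is the pointwise stabilizer of $\Omega:=\Gamma_\mu h^+$. Moreover, there is $\gamma\in\Gamma_\mu$ such that $\gamma h^+\ne h^\pm$ and $E$ is the pointwise stabilizer of $\{h^-,\gamma h^+\}$.
\end{lemma}

\begin{proof}
Let $F$ be the torsion subgroup of $E_G^+(h)$, and let $E'$ be the pointwise stabilizer of $\Omega$. The set $\Omega$ contains $h^+$ and the infinitely many points $f^nh^+$, so $E'\subseteq F$ is finite. For $\gamma\in\Gamma_\mu$ we have $\gamma\Omega\subseteq\Omega$, so $\gamma^{-1}E'\gamma\subseteq E'$, and equality holds by finiteness. Hence $E'$ moves the points of $\langle\Gamma_\mu\rangle x$ by a bounded amount, and fixes the limit set. As the limit set contains $\Omega$, we get $E'=E$.

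Choose $\xi=\gamma h^+\in\Omega\setminus\{h^\pm\}$ whose stabilizer $F_\xi$ in $F$ is as small as possible. Then $F_\xi$ is the pointwise stabilizer of $\{h^-,\xi\}$ in $G$. Suppose that $g\in F_\xi\setminus E$. Then $\gamma^{-1}g\gamma\in F\setminus E$ moves some point $\xi'\in\Omega$, and necessarily $\xi'\ne h^\pm$. Let $h^q$, $q\ge1$, centralize $F$. The points $\xi_n:=\gamma h^{qn}\xi'\in\Omega$ are moved by $g$ and converge to $\xi$. For large $n$ they differ from $h^\pm$ and are moved by all of $F\setminus F_\xi$. So $F_{\xi_n}\subsetneq F_\xi$, a contradiction.
\end{proof}

\begin{proposition}\label{P:markers}
There is $C\ge100\delta$ such that $E$ moves every point of $\langle\Gamma_\mu\rangle x$ by at most $C$, and such that the following holds. For every $Q\ge1$ there are an integer $T$ and a set $S$ of $2^{13}$ elements, each a product of $T$ elements of $\supp\mu$, satisfying:
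\begin{enumerate}
\item $\gp{x}{sx}{s'x}\le C-\delta$ and $\gp{x}{s^{-1}x}{s'^{-1}x}\le C-\delta$ for distinct $s,s'\in S$;
\item $d(x,sx)\ge Q^4C$ and $\Stab_{Q^3C}(x,sx)\subseteq E$ for all $s\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $\gamma$ as in Lemma \ref{L:radical} and $N$ large, let
\[ s_i:=h^if^Nh^N\gamma h^Nf^Nh^{2^{13}-i},\qquad1\le i\le2^{13}. \]
These are products of the same number of elements of $\supp\mu$. Put $a:=h^if^Nh^N$. Since $f^-\ne h^+$, $h^-\ne\gamma h^+$ and $h^-\ne f^+$, the sequence
\[ x,\quad ah^{-N}x,\quad ax,\quad a\gamma h^Nx,\quad s_ix \]
is a chain with a constant independent of $N$, and its consecutive distances tend to infinity with $N$. Thus $s_ix\to h^if^+$ and $s_i^{-1}x\to h^{i-2^{13}}f^-$ as $N\to\infty$. In each case the limits are distinct for distinct $i$. So (1) holds for all large $N$, with $C$ independent of $N$. We also take $C\ge\max_{e\in E}d(x,ex)$, which gives the first assertion because $E$ is normalized by $\Gamma_\mu$.

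Now fix $Q$, and let $g\in\Stab_{Q^3C}(x,s_ix)$. By Lemma \ref{L:chain},
\[ a^{-1}ga\in\Stab_{D_1}(h^{-N}x,\gamma h^Nx) \]
for some $D_1$ independent of $N$. The points $h^{-M}x$, $0\le M\le N$, are uniformly close to $[h^{-N}x,\gamma h^Nx]$. So, by the WPD property, these coarse stabilizers lie in one finite set for all large $N$. An element which belongs to infinitely many of them fixes $h^-$ and $\gamma h^+$, and so lies in $E$. Hence for large $N$ we have $a^{-1}ga\in E$, and then $g\in E$.
\end{proof}

We fix $C$, and we take $Q$ to be an absolute constant which is large compared with the constants in all the terms $O(C)$ below. None of those depends on $Q$. We then fix $S$ and $T$, choose a geodesic $[x,sx]$ for each $s\in S$, and put
\[ r:=QC,\qquad R:=Q^2C,\qquad D:=Q^3C,\qquad L:=\max_{s\in S}d(x,sx). \]

\begin{definition}
A \emph{marker} is an oriented segment $\sigma=g[x,sx]$, where $g\in\langle\Gamma_\mu\rangle$ and $s\in S$. Its endpoints are $\sigma^-=gx$ and $\sigma^+=gsx$, and $s$ is its \emph{letter}. A point $z$ is \emph{$K$-behind} $\sigma$ if $\gp{\sigma^-}{z}{\sigma^+}\le K$, and \emph{$K$-ahead} of $\sigma$ if $\gp{\sigma^+}{\sigma^-}{z}\le K$.
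\end{definition}

By Proposition \ref{P:markers}(2), an element which moves both endpoints of a marker by at most $D$ lies in $E$.

\begin{lemma}\label{L:ahead}
\begin{enumerate}
\item Given $z$ and $g$, there is at most one $s\in S$ such that $z$ is not $C$-behind $g[x,sx]$.
\item If $z$ is $K$-behind $\sigma$ and $z'$ is $K$-ahead of $\sigma$, with $K\le3C$, then $\gp{\sigma^\pm}{z}{z'}\le K+2\delta$.
\item Suppose that $z$ is $C$-ahead of $\sigma$ and $C$-behind $\rho$, and that $z'$ is $C$-ahead of both markers $\sigma$ and $\rho$. Then $\rho^-$ and $\rho^+$ are $3C$-ahead of $\sigma$.
\end{enumerate}
The same statements hold with all orientations reversed.
\end{lemma}

\begin{proof}
Part (1) follows from Proposition \ref{P:markers}(1) and \eqref{E:hyp}, and (2) from Lemma \ref{L:chain}. For (3), the points $\rho^\pm$ are within $C+3\delta$ of $[z,z']$, by (2). A point $q\in[z,z']$ is $\delta$-close to $[\sigma^+,z]$ or to $[\sigma^+,z']$, say to the former. Then
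\[ \gp{\sigma^+}{q}{z}\ge d(\sigma^+,q)-\delta\ge\gp{\sigma^+}{\sigma^-}{q}-\delta, \]
so $\gp{\sigma^+}{\sigma^-}{q}\le C+2\delta$ by \eqref{E:hyp}. Hence $\gp{\sigma^+}{\sigma^-}{\rho^\pm}\le2C+5\delta\le3C$.
\end{proof}

\section{The axis of a random element}\label{S:axis}

We now show that the axis of $w_n$ passes through many random markers. No moment condition is used in this section. Fix an integer $p\ge2000$. We say that an event holds \emph{with exponential decay} if its probability is at least $1-Bc^n$, where $B>0$ and $c<1$ may depend on $\mu$ and $p$. By enlarging $B$ we may always assume that $n$ is large.

For each $s\in S$ choose a $T$-tuple in $\supp\mu$ with product $s$. There is $\alpha\in(0,1)$ such that $\mu^{\otimes T}$ dominates $\alpha$ times the uniform measure on these tuples. So we may generate the increments in consecutive $T$-tuples, each of which is independently \emph{marked} with probability $\alpha$, a marked tuple being uniform among the chosen ones. A marked tuple $(g_{t+1},\dots,g_{t+T})$ with product $s$ and $t+T\le n$ gives the marker $w_t[x,sx]$. Condition on the positions of these tuples and on all the other increments up to time $n$. The letters of the markers are then independent and uniform in $S$.

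Put $t_l:=lT\lfloor n/(pT)\rfloor$ for $0\le l<p$, and $t_p:=n$. \emph{Block} $l$ consists of the increments with index in $(t_l,t_{l+1}]$. Let $M_l$ be its number of markers. There is $\beta=\beta(p)>0$ such that, with exponential decay,
\begin{equation}\label{E:many}
M_l\ge\beta n\quad\text{for all }l.
\end{equation}
By Theorem \ref{T:gouezel} and a union bound, we also have with exponential decay
\begin{equation}\label{E:progress}
d(w_tx,w_{t'}x)\ge\kappa\beta n/8\quad\text{whenever }0\le t\le t'\le n\text{ and }t'-t\ge\beta n/8.
\end{equation}

Let $z_l:=w_{t_l}x$ for $0\le l<p$. We extend everything periodically: $z_{l+p}:=w_nz_l$, and the markers of block $l+p$ are the $w_n$-translates of those of block $l$. A marker of block $l$ is \emph{good} if $z_{l-1}$ and $z_l$ are $C$-behind it, and $z_{l+1}$ and $z_{l+2}$ are $C$-ahead of it.

\begin{lemma}\label{L:good}
With exponential decay, at least $3/4$ of the markers of each block are good.
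\end{lemma}

\begin{proof}
Let $0\le l<p$. Condition also on the letters of the other blocks, which determines $z_{l-1}$ and $z_l$, and reveal the letters of block $l$ in order. By Lemma \ref{L:ahead}(1), each marker violates one of the two ``behind'' conditions with conditional probability at most $2^{-12}$. By \eqref{E:adapted}, the probability that at least $M_l/8$ markers do so is at most $2^{-M_l/2}$. For the ``ahead'' conditions, translate by $w_{t_{l+1}}^{-1}$ and reveal the letters in reverse order. We conclude by \eqref{E:many}.
\end{proof}

On this event, let the \emph{checkpoint} $y_l$ be the initial point of the first good marker of block $l$. Thus $w_ny_l=y_{l+p}$.

\begin{lemma}\label{L:axis}
The sequence $(y_l)_{l\in\Z}$ is a $4C$-chain, with $d(y_l,y_{l+1})\ge Q^4C-3C$. Let $\sigma$ be a good marker of block $l$. Then $y_{l-1}$ is $3C$-behind $\sigma$, and $y_{l+1}$ is $3C$-ahead of it. The sequence remains a $4C$-chain if $y_l$ is replaced by $\sigma^-$, and the sequences
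\[ z_{l+1-p},\,y_{l+2-p},\dots,y_{l-1},\,\sigma^-\qquad\text{and}\qquad\sigma^+,\,y_{l+1},\dots,y_{l+p-2},\,z_{l+p} \]
are $4C$-chains.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\sigma'$ be good markers of blocks $l$ and $l+1$. The point $z_{l+1}$ is $C$-ahead of $\sigma$ and $C$-behind $\sigma'$. The point $z_{l+2}$ is $C$-ahead of both, and $z_l$ is $C$-behind both. By Lemma \ref{L:ahead}(3), both endpoints of $\sigma'$ are $3C$-ahead of $\sigma$, and both endpoints of $\sigma$ are $3C$-behind $\sigma'$. In particular $d(\sigma^-,\sigma'^-)\ge d(\sigma^-,\sigma^+)-3C$. All the required bounds on Gromov products now follow from Lemma \ref{L:ahead}(2).
\end{proof}

By Lemma \ref{L:chain}, each sequence $(y_{l+jp})_{j\in\Z}$ is a $5C$-chain. Hence $w_n$ is loxodromic, and
\begin{equation}\label{E:tau}
\tau(w_n)=d(y_l,y_{l+p})+O(C)\ge Q^4C-O(C)\quad\text{for all }l.
\end{equation}

\section{Non-matching estimates}\label{S:nonmatch}

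The purpose of this section is to show that no long sequence of checkpoints is repeated elsewhere on the axis. Such a repetition maps many markers close to a part of the path which is known before their letters are revealed. We first bound the probability of this.

Let $\sigma^\flat$ be the point of a marker $\sigma$ at distance $R$ from $\sigma^-$. We say that $g\in G$ \emph{matches} $\sigma$ with a geodesic segment $\zeta$ if $g\sigma^-$ and $g\sigma^\flat$ are within $r$ of $\zeta$, and $g\sigma^+$ is within $r$ of $\zeta\cup\sigma$.

\begin{proposition}\label{P:cost}
Fix a block $0\le l<p$, with markers $\sigma_1,\dots,\sigma_M$ in order, and condition on everything except their letters. Let $\Lambda\ge1$, and let $\zeta_i$ be a geodesic segment determined by the letters of $\sigma_1,\dots,\sigma_{i-1}$. The probability that some $g\in G$ matches $\sigma_i$ with $\zeta_i$ for at least $M/4$ indices $i$ with $|\zeta_i|\le\Lambda$ is at most
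\[ M\cdot\#E\cdot(\Lambda+L+2)^2\cdot2^{12-2M}. \]
\end{proposition}

\begin{proof}
Fix $g$ and the letters before $\sigma_i$. This determines $\sigma_i^-$ and $\zeta_i$. Suppose that $g\sigma_i^-$ is within $r$ of a point $q\in\zeta_i$. In case of a match, $g\sigma_i^\flat$ is within $r$ of a point of $\zeta_i$ whose distance to $q$ lies in $[R-2r,R+2r]$. So $g\sigma_i^\flat$ lies in one of two given sets of diameter at most $6r$. By Proposition \ref{P:markers}(1), distinct letters give points $\sigma_i^\flat$ at distance at least $2R-O(C)>6r$. Hence at most two letters give a match, and its conditional probability is at most $2^{-12}$.

Now let $i$ be the first index with $|\zeta_i|\le\Lambda$ at which $g$ has a match. The $r$-neighbourhood of $\zeta_i\cup\sigma_i$ contains $g\sigma_i^\pm$, and it is covered by at most $\Lambda+L+2$ balls of radius $r+1$. If $g$ and $g'$ send $\sigma_i^-$ to the same ball, and likewise $\sigma_i^+$, then $g^{-1}g'\in E$, since $2r+2\le D$. Thus $g$ belongs to a set of at most $\#E\cdot(\Lambda+L+2)^2$ elements, determined by the letters up to that of $\sigma_i$. By \eqref{E:adapted}, each element of this set has $M/4-1$ further matches with conditional probability at most $2^{12-2M}$. We conclude by summing over $i$.
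\end{proof}

There is a time-reversed version, with the same proof. In it the block is translated by $w_{t_{l+1}}^{-1}$, the markers are given the opposite orientation, and $\zeta_i$ is determined by the later letters.

\begin{proposition}\label{P:nonmatch}
Let $\epsilon:=\beta/2$. With exponential decay, either $d(x,g_ix)>e^{\epsilon n}$ for some $i\le n$, or the checkpoints are defined and have the following properties.
\begin{enumerate}
\item If $g\in G$ maps $50$ consecutive checkpoints into the $10C$-neighbourhood of a geodesic $[y_a,y_b]$, then $g\in\langle w_n\rangle E$.
\item Suppose that $p=2000$. Let $v=w_m$ with $m\le n/2$, or $v=w_m^{-1}w_n$ with $n/2<m<n$. Then no $g\in G$ maps $1100$ consecutive checkpoints into the $10C$-neighbourhood of $[x,vx]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We assume \eqref{E:many}, \eqref{E:progress} and the conclusion of Lemma \ref{L:good}. Put $\Lambda:=ne^{\epsilon n}$. Since $M_l\ge\beta n$, the bound in Proposition \ref{P:cost} is exponentially small in $n$. We apply it, for each $0\le l<p$, to the following segments:
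\begin{enumerate}
\item[(i)] $\zeta_\sigma=[z_{l+1-p},\sigma^-]$;
\item[(ii)] $\zeta_\sigma=[\sigma^+,z_{l+p}]$, in the time-reversed version;
\item[(iii)] $\zeta_\sigma=[x,vx]$, for each $v$ as in (2) whose increments lie outside block $l$.
\end{enumerate}
This is legitimate, because $z_{l+1-p}$ and $w_{t_{l+1}}^{-1}z_{l+p}$ do not depend on block $l$. If no increment moves $x$ by more than $e^{\epsilon n}$, all these segments have length at most $\Lambda$. So we may assume that, in each case, no element of $G$ matches $M_l/4$ markers of block $l$. The estimates below hold for any choice of the geodesics.

\smallskip
We first prove (2). At least $999$ of the $2000$ blocks lie before time $n/2$, and at least $999$ lie after it. So among $1100$ consecutive checkpoints there are three, $y_{l-1},y_l,y_{l+1}$, such that block $l$ (taken modulo $p$) contains no increment of $v$. Multiplying $g$ on the right by a power of $w_n$, we may assume that $0\le l<p$. The good markers of block $l$ lie within $O(C)$ of $[y_{l-1},y_{l+1}]$. Hence $g$ matches all of them with $[x,vx]$, which is excluded by (iii).

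\smallskip
We now prove (1). Write $\tau:=\tau(w_n)$. The $50$ checkpoints contain $12$ non-overlapping windows $y_{l-2},\dots,y_{l+2}$. By \eqref{E:tau}, the lengths of these windows add up to at most $\tau+O(C)$. So one of them satisfies
\[ d(y_{l-2},y_{l+2})\le\tau/10. \]
Multiplying $g$ on both sides by powers of $w_n$, we may assume that $0\le l<p$ and that $d(y_l,gy_l)\le\tau/2+O(C)$. At the cost of $O(C)$, we may also assume that $a\le l-p$ and $b\ge l+p$.

Let $t(q)$ be the arclength coordinate of a nearest point to $q$ on $[y_a,y_b]$. For points within $O(C)$ of this geodesic, distances agree with differences of $t$ up to $O(C)$. As $g$ maps $[y_{l-2},y_{l+2}]$ into such a neighbourhood, there are a sign and a real number $u$ such that
\begin{equation}\label{E:isometry}
t(gq)=\pm t(q)+u+O(C)
\end{equation}
for all $q$ within $O(C)$ of $[y_{l-2},y_{l+2}]$. By Lemma \ref{L:axis} this applies to every point $q$ of a good marker $\sigma$ of block $l$, and $t$ increases along $\sigma$ at unit speed, up to $O(C)$. For such $q$ we have
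\[ |t(gq)-t(y_l)|\le0.6\,\tau+O(C). \]
On the other hand, $t(y_l)-t(y_{l+2-p})$ and $t(y_{l+p-2})-t(y_l)$ are at least $0.9\,\tau-O(C)$. So $t(gq)$ lies between $t(y_{l+2-p})$ and $t(y_{l+p-2})$.

It follows that if $t(gq)\le t(\sigma^-)$, then $gq$ is within $O(C)$ of $[y_{l+2-p},\sigma^-]$. By Lemma \ref{L:axis}, it is then within $r$ of the segment in (i). Therefore $g$ matches $\sigma$ as in (i) provided that
\begin{equation}\label{E:backwards}
t(g\sigma^-)\le t(\sigma^-),\qquad t(g\sigma^\flat)\le t(\sigma^-),\qquad t(g\sigma^+)\le t(\sigma^+).
\end{equation}
The mirror image of \eqref{E:backwards} gives a match as in (ii).

Suppose that the sign in \eqref{E:isometry} is negative. Then \eqref{E:backwards} holds if $t(\sigma^-)\ge u/2+R$, and its mirror image holds if $t(\sigma^+)\le u/2-R$. The initial points of the remaining good markers form a set of diameter at most $2L+5R$. By \eqref{E:progress}, there are at most $\beta n/8+1\le M_l/4$ such markers. Hence at least $M_l/4$ markers are matched as in (i), or at least $M_l/4$ as in (ii). Both possibilities are excluded.

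So the sign is positive. If $u<-2R$, then \eqref{E:backwards} holds for every good marker of the block, and if $u>2R$ its mirror image does. Hence $|u|\le2R$. Then $g$ moves the endpoints of a marker by at most $2R+O(C)\le D$, so $g\in E$.
\end{proof}

\section{Small cancellation and normal closure}

We now prove a deterministic small cancellation theorem, in which overlaps are measured by numbers of checkpoints. Let $w\in G$, let $E<G$ be a finite subgroup normalized by $w$, and let $C\ge100\delta$ and $p\ge2000$. Let $(y_i)_{i\in\Z}$ be points with $wy_i=y_{i+p}$, and assume the following.
\begin{enumerate}
\item[(A)] The sequence $(y_i)$ is a $4C$-chain with $d(y_i,y_{i+1})\ge1000C$, and $E$ moves each $y_i$ by at most $C$.
\item[(B)] Every $g\in G$ which maps $50$ consecutive points $y_i$ into the $10C$-neighbourhood of a geodesic $[y_a,y_b]$ lies in $G_0:=\langle w\rangle E$.
\end{enumerate}
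Put $\Delta:=\max_id(y_i,y_{i+1})$.

\begin{theorem}\label{T:sc}
Let $j\ge1$, and suppose that $\rho:=w^j$ centralizes $E$. Then $\nc{\rho}$ is free, with a basis of conjugates of $\rho$. Moreover, for all $f\in\nc{\rho}\setminus\{1\}$ and $z\in X$:
\begin{enumerate}
\item some $g\in G$ maps $jp-801$ consecutive points $y_i$ into the $6C$-neighbourhood of $[z,fz]$;
\item some conjugate $\rho'$ of $\rho^{\pm1}$ satisfies $d(z,\rho'fz)\le d(z,fz)-\tau(\rho)+1605\Delta$.
\end{enumerate}
\end{theorem}

\subsection{Projections}

For $z\in X$, let $\pi(z)$ be the least $i$ which minimizes $d(z,Ey_i)$. Then $\pi(ez)=\pi(z)$ for $e\in E$, and $\pi(wz)=\pi(z)+p$.

\begin{lemma}\label{L:proj}
If $a=\pi(z)$ and $b=\pi(z')\ge a+3$, then $z,y_{a+1},\dots,y_{b-1},z'$ is a $(4C+\delta)$-chain. In particular, $y_i$ is within $6C$ of $[z,z']$ for $a<i<b$.
\end{lemma}

\begin{proof}
Since $d(z,y_a)\le d(z,y_{a+1})+C$, we have $\gp{y_{a+1}}{z}{y_a}\ge499C$. So \eqref{E:hyp} gives $\gp{y_{a+1}}{z}{y_{a+2}}\le4C+\delta$. The other end is treated in the same way.
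\end{proof}

To each coset $gG_0$ we associate the \emph{axis} $A=\bigcup_igEy_i$, the projection $\pi_A:=\pi\circ g^{-1}$, and the element $\rho_A:=g\rho g^{-1}$. Changing $g$ within its coset adds a constant to $\pi_A$. It does not change $\rho_A$, because $\rho$ is central in $G_0$. Thus differences of projections are $G$-invariant, and
\[ \pi_A(\rho_Az)=\pi_A(z)+P,\qquad\text{where }P:=jp. \]
Put $\theta:=50$, so that $P\ge20\theta$.

\begin{lemma}\label{L:axioms}
Let $A\ne A'$ be axes and $z,z'\in X$.
\begin{enumerate}
\item If $d(z,z')\le1$, then $|\pi_A(z)-\pi_A(z')|\le2$.
\item $\diam\pi_A(A')\le\theta$.
\item If $\dist(\pi_A(z),\pi_A(A'))>\theta$, then $\dist(\pi_{A'}(z),\pi_{A'}(A))\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{L:proj} and (A), and part (2) from Lemma \ref{L:proj} and (B). Statement (3) is symmetric in $A$ and $A'$, so we may assume that $d(z,A')\le d(z,A)$. Let $q\in A'$ be nearest to $z$. If $|\pi_A(z)-\pi_A(q)|\ge3$, then two points of $A$ at distance at least $1000C$ from each other lie within $6C$ of $[z,q]$. One of them is closer to $z$ than $q$ is, a contradiction. So $\dist(\pi_A(z),\pi_A(A'))\le2$.
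\end{proof}

\subsection{Windmills}

For a set $\cW$ of axes, let $N_\cW:=\langle\rho_A:A\in\cW\rangle$. A \emph{windmill} is a pair $(W,\cW)$, with $W\subseteq X$ non-empty, such that:
\begin{itemize}
\item $N_\cW$ preserves $W$ and $\cW$, and is free with a basis of elements $\rho_A$;
\item $\diam\pi_A(W)\le9\theta$ for every axis $A\notin\cW$.
\end{itemize}

\begin{proposition}\label{P:windmill}
Every windmill $(W,\cW)$ is contained in a windmill $(W^+,\cW^+)$ with the following properties. The set $W^+$ contains the open $1$-neighbourhood of $W$, and the basis of $N_\cW$ extends to that of $N_{\cW^+}$. For all $f\in N_{\cW^+}\setminus N_\cW$ and $z\in W$, some axis $A$ satisfies $|\pi_A(fz)-\pi_A(z)|\ge P-16\theta$.
\end{proposition}

\begin{proof}
Let $W'$ be the open $1$-neighbourhood of $W$, and put
\[ \cN:=\{A\notin\cW:\diam\pi_A(W')>3\theta\},\qquad V:=W'\cup\bigcup_{A\in\cN}A. \]
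For $A\in\cN$, let $V_A$ be the same union with the term $A$ omitted.

If $A\in\cN$ and $A'\ne A$, then some $z\in W'$ has $\dist(\pi_A(z),\pi_A(A'))>\theta$. By Lemma \ref{L:axioms}, $\pi_{A'}(A)$ then lies in the $2\theta$-neighbourhood of $\pi_{A'}(W')$. Therefore
\begin{equation}\label{E:diam}
\begin{aligned}
\diam\pi_{A'}(V)&\le7\theta&&\text{for }A'\notin\cW\cup\cN,\\
\diam\pi_A(V_A)&\le13\theta+4\le14\theta&&\text{for }A\in\cN.
\end{aligned}
\end{equation}

\emph{Step 1: ping-pong.} For $A\in\cN$ let
\[ U_A:=\{z\in X:\dist(\pi_A(z),\pi_A(V_A))>\theta\}. \]
These sets are disjoint from $W$, and pairwise disjoint by Lemma \ref{L:axioms}(3). The set $\pi_A(X\setminus U_A)$ has diameter at most $16\theta$, so every non-trivial power of $\rho_A$ maps $X\setminus U_A$ into $U_A$. Consider a product
\begin{equation}\label{E:word}
f=\rho_1\cdots\rho_m,\qquad m\ge1,
\end{equation}
where $\rho_i$ is a non-trivial power of $\rho_{A_i}$, with $A_i\in\cN$ and $A_i\ne A_{i+1}$. For $z,z'\in W$, neither $z$ nor $\rho_2\cdots\rho_mz'$ lies in $U_{A_1}$. Hence
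\begin{equation}\label{E:green}
|\pi_{A_1}(fz')-\pi_{A_1}(z)|\ge P-16\theta>0.
\end{equation}
In particular $fW\cap W=\emptyset$. So $F:=N_\cN$ is free on $\{\rho_A:A\in\cN\}$, and $F\cap N_\cW=\{1\}$.

The group $N_\cW$ permutes $\cN$, and it does so freely. Indeed, an element fixing $A\in\cN$ adds a constant to $\pi_A$. The constant is zero, since $\pi_A(W)$ is bounded. So the element lies in a conjugate of $E$, and it is trivial because $N_\cW$ is torsion-free.

Put $\cW^+:=F(\cW\cup\cN)$ and $W^+:=FV$. Then $N_{\cW^+}=F\rtimes N_\cW$ preserves both sets. It is the free product of $N_\cW$ and the groups $\langle\rho_A\rangle$, where $A$ runs over representatives of the $N_\cW$-orbits in $\cN$. The last assertion of the proposition follows from \eqref{E:green}.

\emph{Step 2: the projection bound.} Let $A'\notin\cW^+$ and $z,z'\in W^+$. We must show that $|\pi_{A'}(z)-\pi_{A'}(z')|\le9\theta$. By \eqref{E:diam}, each $F$-translate of $V$ has $\pi_{A'}$-image of diameter at most $7\theta$. So we may assume that $z$ and $z'$ do not lie in a common translate. After translating everything by an element of $F$, we have $z\in V$ and $z'\in fV$, with $f$ as in \eqref{E:word} and $m$ as small as possible. Minimality gives $z\notin A_1$ and $f^{-1}z'\notin A_m$. Hence $z\notin U_{A_1}$ and $f^{-1}z'\notin U_{A_m}$.

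Let $f_0:=1$, $f_i:=\rho_1\cdots\rho_i$, and $B_i:=f_iA_i\subseteq f_{i-1}V\cap f_iV$. By ping-pong, neither $f_{i-1}^{-1}z$ nor $f_i^{-1}z'$ lies in $U_{A_i}$. Thus
\[ |\pi_{B_i}(z)-\pi_{B_i}(z')|\ge P-16\theta>3\theta. \]
By parts (2) and (3) of Lemma \ref{L:axioms}, for each $i$ at least one of $\pi_{A'}(z)$ and $\pi_{A'}(z')$ is within $\theta$ of $\pi_{A'}(B_i)$.

Take the largest $i\in\{0,\dots,m\}$ such that $\pi_{A'}(z)$ is within $\theta$ of $\pi_{A'}(f_iV)$. Then $\pi_{A'}(z')$ is also within $\theta$ of this set. This is clear if $i=m$, and otherwise it follows from the previous paragraph applied to $B_{i+1}$. We obtain the bound $7\theta+2\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sc}]
Fix $z$, and apply Proposition \ref{P:windmill} repeatedly, starting from $(\{z\},\emptyset)$. The sets $W$ exhaust $X$. Since each $\pi_A$ is unbounded, the sets $\cW$ exhaust the axes. Hence $\nc{\rho}$ is the increasing union of the groups $N_\cW$, and the union of their bases is a basis.

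Given $f\ne1$ in $\nc\rho$, consider the first stage at which $f$ appears. We obtain an axis $A$, with coset representative $g$, such that $|\pi_A(fz)-\pi_A(z)|\ge P-800$. Now (1) follows from Lemma \ref{L:proj}.

For (2), put $a:=\pi_A(z)$, and suppose that $\pi_A(fz)>a$; the other case is symmetric. Let $u:=gy_{a+1}$ and $v:=gy_{a+P-801}$. By Lemmas \ref{L:proj} and \ref{L:chain},
\[ d(z,fz)\ge d(z,u)+d(u,v)+d(v,fz)-20C. \]
As $d(v,\rho_Au)\le802\Delta$, we have
\[ d(u,v)\ge\tau(\rho)-802\Delta,\qquad d(v,fz)\ge d(u,\rho_A^{-1}fz)-802\Delta. \]
Since $20C\le\Delta$, this gives (2) with $\rho'=\rho_A^{-1}$.
\end{proof}

\subsection{The structure of the normal closure}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $p=2000$, and assume \eqref{E:progress} and the conclusions of Proposition \ref{P:nonmatch}. Together with Lemma \ref{L:axis}, they give (A) and (B) for $w=w_n$ and $E=E_\mu$.

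(1) The group $E_\mu$ fixes $w_n^\pm$. Conversely, let $g\in E_G(w_n)$. Then $(gy_i)$ is a chain with the same endpoints in $\partial X$ as $(y_i)$. By \eqref{E:hyp}, each $gy_i$ lies within $10C$ of $[y_{-N},y_N]$ for large $N$. So $g\in\langle w_n\rangle E_\mu$ by (B).

(2) If $\varphi(w_n)^j\ne1$, then $\nc{w_n^j}$ contains a non-trivial commutator $[w_n^j,e]\in E_\mu$. This element has finite order, so the group is not free. If $\varphi(w_n)^j=1$, then Theorem \ref{T:sc} applies and gives freeness. Moreover, for $f\in\nc{w_n^j}\setminus\{1\}$ and $z\in X$, the geodesic $[z,fz]$ passes within $6C$ of $gy_l$ and $gy_{l+2}$, for some $g\in G$ and $0\le l\le p-3$. These two checkpoints are positions of the walk separated by a whole block. By \eqref{E:progress}, $d(z,fz)\ge\kappa\beta n/8-12C$. As $z$ is arbitrary, $\tau(f)\ge\epsilon n$ after decreasing $\epsilon$.

(3) By (2) we have $\varphi(w_n)=1$. Suppose that $w_m\in\nc{w_n}\setminus\{1,w_n\}$ with $m<n$. Then both $w_m$ and $w_m^{-1}w_n$ are non-trivial elements of $\nc{w_n}$. Theorem \ref{T:sc}(1), with $z=x$, now contradicts Proposition \ref{P:nonmatch}(2).
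\end{proof}

\begin{proof}[Proof of Corollary \ref{C:moments}]
If the logarithmic moment is finite, then almost surely $\max_{i\le n}\log^+d(x,g_ix)=o(n)$. So (a) follows from the Borel--Cantelli lemma. Under the hypothesis of (b), the quantity $n\,\mu\{g:d(x,gx)>e^{\epsilon n}\}$ decays exponentially. For (c), $\varphi(w_n)$ is an irreducible Markov chain on a group of order $k$, with uniform stationary measure. Hence $\P(\varphi(w_n)=1)$ differs from $(d_\mu/k)\mathbf 1_{\{d_\mu\mid n\}}$ by an exponentially small amount.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inj}]
Let $m_1$ be the first moment of $\mu$, and fix a large $p$. By Proposition \ref{P:nonmatch} and the Borel--Cantelli lemma, almost surely (A) and (B) hold for all large $n$. By the law of large numbers, the sum of $d(x,g_ix)$ over each block is $(m_1/p+o(1))n$. So for large $n$,
\[ \Delta\le3m_1n/p,\qquad d(x,y_0)\le2m_1n/p. \]
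By \eqref{E:tau}, $|\tau(w_n)-d(x,w_nx)|\le4m_1n/p+O(C)$. As $p$ is arbitrary, we recover the known fact that $\tau(w_n)/n\to\ell$ almost surely (cf.\ \cite{BCK}).

Let $\rho:=w_n^k$, which centralizes $E_\mu$, and let $f\in N_n\setminus\{1\}$ not be conjugate to $\rho^{\pm1}$. For $z\in X$, let $\rho'$ be given by Theorem \ref{T:sc}(2). Then $\rho'f\ne1$, so the same statement applies to $\rho'f$. Combining the two inequalities gives
\[ d(z,fz)\ge2\tau(\rho)-3210\Delta. \]
Hence $\tau(f)\ge(2-\eta)\tau(\rho)$ for large $n$, provided that $p$ was chosen large enough. The assertions on $\inj(N_n)$ follow by taking $\eta<1$, since $\inf_zd(z,\rho z)=k\tau(w_n)+O(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cremona}]
By \eqref{E:degree}, $d(x,fx)=\log\deg f+O(1)$. So the two integrability hypotheses are the finite logarithmic moment and the finite first moment. Since $k=1$, statements (1)--(3) follow from Corollary \ref{C:moments}(a). The remaining ones follow from Theorem \ref{T:inj}, as the least degree in $N_n\setminus\{1\}$ then lies between $\lambda(w_n)$ and $\deg w_n$.
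\end{proof}

\section{Beyond the logarithmic moment}

\subsection{Increments which preserve the normal closure}

Let $G$ be as in Theorem \ref{T:sharp}, let $\iota\in G$ be an involution, and write $|g|:=d(x,gx)$. The starting point is that a relation $e\cdot a\iota a^{-1}=1$ implies $e^2=1$, whatever $a$ may be. We shall choose $a$ to be a consequence of $e^2=1$ for exponentially many $e$ at once.

Among the non-elementary WPD measures with finite symmetric support containing $\iota$, choose a symmetric one, $\nu$, with $E_\nu$ as small as possible. Enlarging the support can only shrink $E_\nu$, so by Lemma \ref{L:radical} this group is normal in $G$. Hence it is trivial. Let $\Gamma:=\Gamma_\nu$, which is a group.

\begin{lemma}\label{L:Z}
There is a finite set $Z\subseteq\Gamma$ with the following property. If $v$ is loxodromic, and $u$ is loxodromic or equal to $\iota$, then $u$ does not commute with $zvz^{-1}$ for some $z\in Z$.
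\end{lemma}

\begin{proof}
By Lemma \ref{L:radical}, $\iota$ moves the attracting point of some loxodromic $h_0\in\Gamma$. Choose a neighbourhood $U\subseteq\partial X$ of $h_0^+$ with $\iota U\cap U=\emptyset$. Choose $f_0\in\Gamma$ and a neighbourhood $V$ of $\{h_0^\pm\}$ with $f_0V\cap V=\emptyset$. There is $q$ such that $h_0^i$ maps $\partial X\setminus V$ into $U$ for all $i\ge q$. Let
\[ Z:=\{h_0^i,\ h_0^if_0:q\le i\le q+2\}. \]
One of $v^+$ and $f_0v^+$ lies outside $V$, so $Zv^+$ contains three distinct points of $U$. The element $u$ moves one of them, say $zv^+$, and so it does not commute with $zvz^{-1}$.
\end{proof}

Call $w\in\Gamma$ \emph{regular} if $w$ is loxodromic, $E_G(w)=\langle w\rangle$, and all non-trivial elements of $\nc w$ are loxodromic.

\begin{proposition}\label{P:invisible}
There is a constant $A_0$ such that, for every non-empty finite set $\cC$ of regular elements, there is $b\in\Gamma\setminus\{1\}$ satisfying
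\[ |b|\le A_0(\#\cC)^2\bigl(1+\max_{w\in\cC}|w|\bigr) \]
and $\nc{wb}=\nc{wb^{-1}}=\nc w$ for all $w\in\cC$.
\end{proposition}

\begin{proof}
For $w\in\cC$, the element $(w\iota)^2=w\cdot\iota w\iota^{-1}$ belongs to $\nc w$. It is non-trivial, since otherwise $\iota\in E_G(w)=\langle w\rangle$. So it is loxodromic.

Combine these elements in pairs along a binary tree of depth $\lceil\log_2\#\cC\rceil$. At each vertex replace $u,v$ by a non-trivial commutator $[u,zvz^{-1}]$, with $z\in Z$, as given by Lemma \ref{L:Z}. This commutator lies in $\nc u\cap\nc v$, so by regularity it is again loxodromic. At each level, the largest displacement is at most multiplied by $4$ and increased by a constant. We end with a loxodromic element
\[ a\in\Gamma\cap\bigcap_{w\in\cC}\nc{(w\iota)^2}, \]
with $|a|$ at most a constant times $(\#\cC)^2(1+\max_{w\in\cC}|w|)$. After conjugating $a$ by an element of $Z$, we may assume that $b:=\iota a\iota a^{-1}\ne1$.

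Let $w\in\cC$. Then $b\in\nc a\subseteq\nc w$, so $\nc{wb^{\pm1}}\subseteq\nc w$. Conversely, $wb=(w\iota)(a\iota a^{-1})$. Hence $w\iota$ has order at most $2$ modulo $\nc{wb}$. It follows that $a$, $b$ and finally $w$ lie in $\nc{wb}$. The element $wb^{-1}$ is conjugate to $(\iota w)(a\iota a^{-1})$, and $\iota w$ is conjugate to $w\iota$, so the same argument applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
We construct weights $p_j>0$ and elements $b_j\in\Gamma$ by induction, starting with $p_0:=1$. For $j\ge1$, let $\mu_j$ be the probability measure proportional to
\[ \nu+\sum_{1\le i<j}p_i\,\frac{\delta_{b_i}+\delta_{b_i^{-1}}}{2}. \]
It has finite support and generates $\Gamma$, so $E_{\mu_j}$ is trivial. By Corollary \ref{C:moments}(a), there is $n_j\ge j$ such that, with probability at least $1-2^{-j}$, the $\mu_j$-walk is regular at all times $n\ge n_j$.

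Let $p_j\le2^{-j}\min\{p_{j-1},1/n_j\}$, and put $T_j:=\lceil j/p_j\rceil$. Let $\cC_j$ be the set of regular products of at most $T_j$ elements of $\supp\mu_j$, and let $b_j$ be given by Proposition \ref{P:invisible} for $\cC_j$. Then $|b_j|\le e^{A_jT_j}$, where $A_j$ depends on $\mu_j$ but not on $p_j$. Since $\psi(t)=o(\log t)$, we have $p_j\psi(e^{A_jT_j})\to0$ as $p_j\to0$. So we may choose $p_j$ small enough that
\[ p_j\,\psi(|b_j|)\le2^{-j}. \]

Let $\mu$ be proportional to $\nu+\sum_{j\ge1}p_j(\delta_{b_j}+\delta_{b_j^{-1}})/2$. It is symmetric, non-elementary, WPD and primitive, and it has finite entropy and finite $\psi$-moment.

Say that an increment has \emph{level} $j$ if it is drawn from the term of weight $p_j$, with $\nu$ as level $0$. An increment has level at least $j\ge1$ with probability between $p_j/2$ and $2p_j$. Let $m_j$ be the number of increments before the first one of level at least $j$. Then
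\[ \P(m_j<n_j)\le2^{1-j},\qquad\P(m_j>T_j)\le e^{-j/2}, \]
and the next increment has level greater than $j$ with probability at most $2^{-j}$. Given $m_j$, the first $m_j$ increments are independent with law $\mu_j$. By the Borel--Cantelli lemma, almost surely, for all large $j$,
\[ m_j\ge j,\qquad w_{m_j}\in\cC_j,\qquad w_{m_j+1}=w_{m_j}b_j^{\pm1}. \]
The theorem now follows from the choice of $b_j$.
\end{proof}

\subsection{Fixed powers}

For Theorem \ref{T:powers} we use the usual geometric small cancellation theorem \cite[Proposition 6.23, Definition 6.25 and Corollary 5.4]{DGO}. It provides absolute constants $A_1,\epsilon_1>0$ with the following property. Let $\rho$ be loxodromic with $\tau(\rho)\ge A_1\delta$. Suppose that, for each conjugate $\rho'\ne\rho^{\pm1}$ of $\rho$, the $20\delta$-neighbourhoods of the axes of $\rho$ and $\rho'$ intersect in a set of diameter at most $\epsilon_1\tau(\rho)$. Then $\nc\rho$ is free. The axis in the sense of \cite{DGO} is a $20\delta$-neighbourhood of the set of points of almost minimal displacement. For a power of $w_n$ it lies within $O(C)$ of the line $\bigcup_l[y_l,y_{l+1}]$.

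\begin{proof}[Proof of Theorem \ref{T:powers}]
We use only Section \ref{S:axis}, with $p=2000$. With exponential decay the checkpoints exist and, by \eqref{E:progress}, $\tau:=\tau(w_n)\ge A_1\delta$. Let $\rho:=w_n^j$, where $k\cdot\#E$ divides $j$.

Suppose that the neighbourhoods of the axes of $\rho$ and $g\rho g^{-1}$ intersect in a set of diameter greater than $4\tau$. Then some geodesic of length $4\tau$ lies within $O(C)$ of both lines. Its $O(C)$-neighbourhood contains a good marker $\sigma$ together with $w_n\sigma$. By \eqref{E:tau}, both $w_n$ and one of $gw_n^{\pm1}g^{-1}$ shift $\sigma$ along this geodesic by $\tau+O(C)$, in the same direction. So $w_n^{-1}gw_n^{\pm1}g^{-1}$ moves the endpoints of $\sigma$ by $O(C)\le D$, and
\[ gw_n^{\pm1}g^{-1}=w_ne\quad\text{for some }e\in E. \]
Now $(w_ne)^k\in w_n^kE$, and $w_n^k$ centralizes $E$. Hence $(w_ne)^j=w_n^j$, which gives $g\rho g^{-1}=\rho^{\pm1}$.

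All other overlaps therefore have diameter at most $4\tau=(4/j)\,\tau(\rho)$, and we may take $j_0:=\lceil4/\epsilon_1\rceil$.
\end{proof}

\end{document}
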